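\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\indic}{\mathbf 1}

\title[Fractal uncertainty and the mean value inequality]%
{From fractal uncertainty to spectral gaps\\ by the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dyatlov--Zahl~\cite{hgap} and
Dyatlov--Zworski~\cite{DZ}: if the limit set of a convex co-compact hyperbolic
surface obeys a fractal uncertainty principle with exponent $\beta$, then the
Selberg zeta function has finitely many zeros with
$\Re s\geq\frac12-\beta+\varepsilon$. The proof rests on an exact integral
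formula for eigenfunctions of the transfer operator and on the mean value
inequality. It uses no Fourier transforms, stationary phase, or
pseudodifferential operators.
\end{abstract}

\maketitle

\addtocounter{section}{1}

This note gives an elementary derivation of \emph{zero free strips for Selberg
zeta functions} from the \emph{fractal uncertainty principle}. The point is that
the \emph{transfer operator}, iterated down to the scale $1/|\Im s|$, can be
written exactly in terms of the operator which that principle estimates.

Let $M=\Gamma\backslash\mathbb H^2$ be a convex co-compact hyperbolic surface.
Its Selberg zeta function is
\begin{equation}
  \label{e:zeta}
Z_M(s)=\prod_{\ell}\prod_{k=0}^\infty\big(1-e^{-(s+k)\ell}\big),
\end{equation}
where $\ell$ runs over the lengths of primitive closed geodesics, counted with
multiplicity. The product converges absolutely for $\Re s>1$ and extends to an
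entire function, see~\cite[Chapters~10 and~15]{Borthwick}.

Let $\Lambda_\Gamma\subset\mathbb S^1$ be the limit set of $\Gamma$ in the disk
model and let $\Lambda_\Gamma(\tau)$ be its $\tau$-neighbourhood in
$\mathbb S^1$. For $h>0$ and $\chi\in C^\infty(\mathbb S^1\times\mathbb S^1)$
vanishing near the diagonal, put
\begin{equation}
  \label{e:B-chi}
\mathcal B_\chi(h)g(\omega)=(2\pi h)^{-1/2}\int_{\mathbb S^1}
|\omega-\omega'|^{-2i/h}\chi(\omega,\omega')g(\omega')\,d\omega',
\end{equation}
with $|\omega-\omega'|$ the distance in $\mathbb R^2$. As in~\cite{hgap,DZ}, the
\emph{fractal uncertainty principle with exponent $\beta\geq0$} is the following
statement: given $\varepsilon>0$, one can find $\rho<1$ so that for every
$C_0>0$ and every such $\chi$,
\begin{equation}
  \label{e:fup}
\|\indic_{\Lambda_\Gamma(C_0h^\rho)}\mathcal B_\chi(h)
\indic_{\Lambda_\Gamma(C_0h^\rho)}\|_{L^2(\mathbb S^1)\to L^2(\mathbb S^1)}
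=\mathcal O(h^{\beta-\varepsilon}),\quad h\to0.
\end{equation}
By Bourgain--Dyatlov~\cite{fullgap} it always holds with some $\beta>0$.

We prove the main theorem of~\cite{DZ}:

\begin{theo}
Let $M=\Gamma\backslash\mathbb H^2$ be a convex co-compact hyperbolic surface
for which the fractal uncertainty principle~\eqref{e:fup} holds with exponent
$\beta$. Then, for every $\varepsilon>0$, the half-plane
$\{\Re s\geq\frac12-\beta+\varepsilon\}$ contains at most finitely many zeros
of $Z_M$.
\end{theo}

\noindent\textbf{Remark.} We use~\eqref{e:fup} only for the smaller
neighbourhoods $\Lambda_\Gamma(C_0h)$, so the parameter $\rho$ plays no role.
\smallskip

The first proof, by Dyatlov--Zahl~\cite{hgap}, is microlocal and also gives
resolvent bounds, which we do not obtain. Dyatlov--Zworski~\cite{DZ} found a
proof by transfer operators, the simplest earlier one that we know. These are
the two proofs invoked in the recent work of Cohen--Dyatlov~\cite{CD}. The
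argument of~\cite{DZ} establishes weighted a priori bounds for an eigenfunction,
localizes its pieces in frequency using almost analytic extensions, inverts a
version of $\mathcal B_\chi(h)$ microlocally by stationary phase, and then uses
an equivariance property of that operator. None of these four steps is needed
here, and no remainder terms arise.

From~\cite{DZ} we keep the idea of iterating the eigenfunction equation to a
fixed resolution, which builds on the partitions of
Bourgain--Dyatlov~\cite{hyperfup}, and the observation that $\log\gamma'$
reproduces the phase of~\eqref{e:B-chi}. The $L^2$ norm on a complex
neighbourhood of the limit set of size $1/|\Im s|$ comes from
Guillop\'e--Lin--Zworski~\cite{GLZ}. Soares~\cite{Soares1,Soares2} combined this
norm with the iteration of~\cite{DZ} to estimate Hilbert--Schmidt norms,
obtaining bounds on the number of resonances and, in~\cite{Soares2}, a spectral
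gap from Fourier decay. Our contribution is the formula~\eqref{e:exact} and its
use in~\S\ref{s:end}.

\medskip\noindent\textbf{Outline of the proof.}
A zero $s=\sigma+i/h$ of $Z_M$ yields a holomorphic function $u\not\equiv0$ on a
union of disks. On each disk it satisfies
$$
u(z)=\sum_\gamma\gamma'(z)^s\,u(\gamma(z)),\qquad
\gamma'(z)=\frac{r_\gamma}{(z-y_\gamma)^2},
$$
where the sum runs over certain $\gamma\in\Gamma$ with $r_\gamma\asymp h$. The
poles $y_\gamma$ are $h/C$-separated and lie within $Ch$ of the limit set. If
the functions $u\circ\gamma$ were constant, then for real $z$ the right-hand side
would be a discrete form of~\eqref{e:B-chi}. We claim no credit for this
heuristic; as we recall, a version of it appears in Dyatlov's
minicourse~\cite{minicourse}.

The functions $u\circ\gamma$ are not constant, but they are holomorphic on a disk
of \emph{fixed} size, and this is just as good. We spread each term over an
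interval of length~$h$ next to $y_\gamma$. The sum then becomes an integral
against $|x-y|^{-2i/h}$, $x=\Re z$, of an amplitude which is holomorphic in $z$
with polynomial bounds in $h$. At the cost of a constant, the mean value
inequality lets us replace $z$ in the amplitude by an independent variable
$\zeta$. Applying~\eqref{e:fup} for each $\zeta$ gives
$$
\|u\|_{L^2(\Omega)}\leq Ch^{\sigma-\frac12+\beta-\varepsilon}\|u\|_{L^2(\Omega)}
$$
on a complex $Ch$-neighbourhood $\Omega$ of the limit set. This is impossible
when the exponent is positive and $h$ is small.

\medskip\noindent\textbf{Notation.}
The letter $C$ stands for varying positive constants. They may depend on the
Schottky data, on $\beta,\varepsilon,C_0$, and on the constants
in~\eqref{e:fup}, but never on $h$, $s$, $u$, or an element of $\Gamma$. We write
$A\asymp B$ for $C^{-1}B\leq A\leq CB$, and $d^2\zeta$ for Lebesgue measure
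on~$\mathbb C$. All complex powers and arguments are principal values.

\section{Ingredients}

Apart from basic properties of $Z_M$ and of Schottky groups, we quote two
standard results, both also quoted in~\cite{DZ}: the Schottky uniformization of
$M$ and the determinant formula~\eqref{e:det}.

\subsection{Schottky groups}
  \label{s:schottky}

If $\Gamma$ is trivial then $Z_M\equiv1$, so assume that it is not. By Button's
theorem~\cite[Theorem~15.3]{Borthwick}, we can identify $\mathbb H^2$ with the
upper half-plane so that $\Gamma\subset\mathrm{SL}(2,\mathbb R)$ has the following
description. There are a finite set $\mathcal A$ with a fixed point free
involution $a\mapsto\bar a$, open disks $D_a\subset\mathbb C$ ($a\in\mathcal A$)
with real centers and disjoint closures, and generators $\gamma_a$ of $\Gamma$
such that
$$
\gamma_{\bar a}=\gamma_a^{-1},\qquad
\gamma_a\text{ maps the exterior of }D_{\bar a}\text{ onto }D_a .
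$$
Here the exterior is the complement of the closure in $\mathbb C\cup\{\infty\}$.
Put $\mathbf D=\bigcup_aD_a$ and let $d>0$ be the least distance between two of
the disks.

We denote the limit set in this model by $\Lambda$ and put
$\Lambda(\tau)=\Lambda+[-\tau,\tau]$. The set $\Lambda$ is a compact
$\Gamma$-invariant subset of $\mathbf D\cap\mathbb R$. It meets every $D_a$,
since it contains the attracting fixed point of $\gamma_a$.

Each $\gamma\in\Gamma\setminus\{1\}$ is a unique reduced word
$\gamma_{a_1}\cdots\gamma_{a_n}$, $a_{j+1}\neq\bar a_j$, and by induction it maps
the exterior of $D_{\bar a_n}$ into $D_{a_1}$. We write $\gamma\to b$ if
$b\in\mathcal A\setminus\{\bar a_n\}$. Since $\gamma(\infty)\neq\infty$, the lower
left entry $c_\gamma$ of the matrix $\gamma$ is nonzero. Define the real numbers
$$
x_\gamma=\gamma(\infty)\in D_{a_1},\qquad
y_\gamma=\gamma^{-1}(\infty)\in D_{\bar a_n},\qquad
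r_\gamma=c_\gamma^{-2}.
$$
As $\det\gamma=1$, we have
\begin{equation}
  \label{e:mobius}
\gamma(z)=x_\gamma-\frac{r_\gamma}{z-y_\gamma},\qquad
\gamma'(z)=\frac{r_\gamma}{(z-y_\gamma)^2}.
\end{equation}
All the geometry we need is in the next lemma. Its last part is the classical
argument for the spacing of Farey fractions.

\begin{lemm}
  \label{l:geometry}
Let $\gamma,\eta\in\Gamma\setminus\{1\}$.
\begin{enumerate}
\item[(a)] If $\gamma\to b$ and $z\in D_b$, then $|\gamma'(z)|\asymp r_\gamma$ and
$|\gamma(z)-x_\gamma|\leq Cr_\gamma$.
\item[(b)] The points $x_\gamma,y_\gamma$ lie in $\Lambda(Cr_\gamma)$.
\item[(c)] If $\gamma\neq\eta$, then $|x_\gamma-x_\eta|$ and $|y_\gamma-y_\eta|$
are at least $C^{-1}\sqrt{r_\gamma r_\eta}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In~(a) the points $z$ and $y_\gamma$ lie in different disks, so
$d\leq|z-y_\gamma|\leq\diam\mathbf D$ and the claim follows
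from~\eqref{e:mobius}. Since $y_\gamma=x_{\gamma^{-1}}$ and
$r_\gamma=r_{\gamma^{-1}}$, it is enough to prove (b) and~(c) for the points
$x_\gamma$. Choose $b$ with $\gamma\to b$ and $z\in\Lambda\cap D_b$. Then
$\gamma(z)\in\Lambda$, so (a) gives~(b). Moreover,
$$
c_\gamma^{-2}=|\gamma(z)-x_\gamma|\cdot|z-y_\gamma|\leq(\diam\mathbf D)^2 .
$$
This bound holds for every nontrivial element of $\Gamma$, in particular for
$\gamma^{-1}\eta$. Multiplying the matrices, we get~(c):
\[
|x_\gamma-x_\eta|=\frac{|c_{\gamma^{-1}\eta}|}{|c_\gamma c_\eta|}
\geq\frac{\sqrt{r_\gamma r_\eta}}{\diam\mathbf D}.\qedhere
\]
\end{proof}

\subsection{Transfer operators and their iteration}
  \label{s:transfer}

If $\gamma\to b$ and $z\in D_b$, then $\Re(z-y_\gamma)\neq0$, so
$\gamma'(z)\notin(-\infty,0]$. Thus $\gamma'(z)^s$ is holomorphic in $D_b$. On
the space $\mathcal H(\mathbf D)$ of square integrable holomorphic functions on
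$\mathbf D$, consider the transfer operator
$$
\mathcal L_su(z)=\sum_{a\neq\bar b}\gamma_a'(z)^s\,u(\gamma_a(z)),\qquad z\in D_b .
$$
For all $s\in\mathbb C$ it is of trace class and
\begin{equation}
  \label{e:det}
Z_M(s)=\det(I-\mathcal L_s),
\end{equation}
see~\cite[Lemma~15.7 and Theorem~15.10]{Borthwick}. So if $Z_M(s)=0$, then
$\mathcal L_su=u$ for some nonzero $u\in\mathcal H(\mathbf D)$.

Following~\cite[\S2.4]{DZ}, we iterate this equation until every term has reached
the scale~$h$.

\begin{lemm}
  \label{l:iterate}
For $0<h\leq1$ and $b\in\mathcal A$ there is a finite set
$\Gamma_b\subset\Gamma\setminus\{1\}$ such that $\gamma\to b$ and
$C^{-1}h\leq r_\gamma\leq h$ for all $\gamma\in\Gamma_b$, and every solution
$u\in\mathcal H(\mathbf D)$ of $\mathcal L_su=u$ satisfies
\begin{equation}
  \label{e:iterate}
u(z)=\sum_{\gamma\in\Gamma_b}\gamma'(z)^s\,u(\gamma(z)),\qquad z\in D_b .
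\end{equation}
\end{lemm}

\begin{proof}
The identity~\eqref{e:iterate} holds for the index set
$\{\gamma_a\mid a\neq\bar b\}$. Whenever the current index set contains some
$\gamma=\gamma_{a_1}\cdots\gamma_{a_n}$ with $r_\gamma>h$, apply $u=\mathcal L_su$
at the point $\gamma(z)\in D_{a_1}$. This replaces $\gamma$ by the elements
$\gamma_a\gamma\to b$ with $a\neq\bar a_1$. Indeed,
$\gamma_a'(\gamma(z))^s\gamma'(z)^s=(\gamma_a\gamma)'(z)^s$ for real $z\in D_b$,
hence for all $z\in D_b$. By uniqueness of reduced words, no element is produced
twice.

By Lemma~\ref{l:geometry}(c), the points $x_\gamma\in\mathbf D$ with $r_\gamma>h$
are $h/C$-separated. There are thus finitely many such $\gamma$, and the process
stops at a finite set $\Gamma_b$ on which $r_\gamma\leq h$. An element of
$\Gamma_b$ is either a generator, for which the lower bound is clear, or has the
form $\gamma_a\gamma$ as above with $r_\gamma>h$. In the second case the chain
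rule and Lemma~\ref{l:geometry}(a) give
$r_{\gamma_a\gamma}\asymp r_{\gamma_a}r_\gamma\geq C^{-1}h$.
\end{proof}

\subsection{The uncertainty principle on the line}
  \label{s:line}

We rewrite the hypothesis in the half-plane model, in terms of the operator
$$
\mathcal Bf(x)=h^{-1/2}\int_{\mathbb R}|x-y|^{-2i/h}f(y)\,dy .
$$

\begin{lemm}
  \label{l:line}
Assume~\eqref{e:fup} and fix $\varepsilon,C_0>0$. If $h$ is small,
$b\in\mathcal A$, and $f\in L^2(\mathbb R)$ vanishes outside
$\Lambda(C_0h)\setminus D_b$, then
$$
\|\mathcal Bf\|_{L^2(\Lambda(C_0h)\cap D_b)}\leq
Ch^{\beta-\varepsilon}\|f\|_{L^2(\mathbb R)} .
$$
\end{lemm}

\begin{proof}
The boundaries of the two models are related by a M\"obius map
$\kappa:\mathbb R\cup\{\infty\}\to\mathbb S^1$ with
$\kappa(\Lambda)=\Lambda_\Gamma$. It satisfies
$$
|\kappa(x)-\kappa(y)|^2=|\kappa'(x)|\,|\kappa'(y)|\,|x-y|^2 .
$$
Fix $\chi$ such that $\chi(\kappa(x),\kappa(y))=1$ whenever $x,y\in\mathbb R$ lie
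in two different disks. Take $h$ so small that $\Lambda(C_0h)\subset\mathbf D$,
and define $g$ by $g(\kappa(y))=|\kappa'(y)|^{-1+i/h}f(y)$. Changing variables
in~\eqref{e:B-chi} gives
$$
|\mathcal Bf(x)|=\sqrt{2\pi}\,\big|\mathcal B_\chi(h)g(\kappa(x))\big|,
\qquad x\in D_b\cap\mathbb R .
$$
Now $|\kappa'|\asymp1$ on $\mathbf D\cap\mathbb R$, and
$\kappa(\Lambda(C_0h))\subset\Lambda_\Gamma(Ch)\subset\Lambda_\Gamma(Ch^\rho)$. So
the claim follows from~\eqref{e:fup}.
\end{proof}

\section{Proof of the main theorem}
  \label{s:proof}

By~\eqref{e:zeta}, the entire function $Z_M$ has no zeros with $\Re s>1$ and
satisfies $Z_M(\bar s)=\overline{Z_M(s)}$. It has finitely many zeros in each
compact set. As $\varepsilon>0$ is arbitrary, by~\eqref{e:det} it suffices to
prove that for $h>0$ small enough, uniformly in $\sigma$, the conditions
\begin{equation}
  \label{e:setup}
s=\sigma+\frac ih,\qquad \tfrac12-\beta+2\varepsilon\leq\sigma\leq1,\qquad
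u\in\mathcal H(\mathbf D),\qquad\mathcal L_su=u
\end{equation}
force $u\equiv0$.

\subsection{Neighbourhoods of the limit set}

Take the sets $\Gamma_b$ from Lemma~\ref{l:iterate} and put
$$
J_\gamma=[y_\gamma,y_\gamma+h],\qquad X=\Lambda(C_0h),\qquad
\Omega=\{x+it\mid x\in X,\ |t|\leq C_0h\}.
$$
By Lemma~\ref{l:geometry}(a),(b) we can fix $C_0$, independent of $h$, so that
$$
J_\gamma\subset X,\qquad\gamma(D_b)\subset\Omega
\qquad\text{for all }b\in\mathcal A,\ \gamma\in\Gamma_b .
$$
For small $h$, the set $\Omega$ lies in a fixed compact subset of $\mathbf D$. In
particular, for $\gamma\in\Gamma_b$ the interval $J_\gamma$ lies in the same disk
as $y_\gamma$, and this disk is not $D_b$.

By Lemma~\ref{l:geometry}(c), the points $x_\gamma$, $\gamma\in\Gamma_b$, are
$h/C$-separated, and so are the points $y_\gamma$. Since $\gamma(D_b)$ lies within
$Ch$ of $x_\gamma$, and $J_\gamma$ within $h$ of $y_\gamma$, we get
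\begin{equation}
  \label{e:overlap}
\sum_{\gamma\in\Gamma_b}\indic_{\gamma(D_b)}\leq C\indic_\Omega,\qquad
\sum_{\gamma\in\Gamma_b}\indic_{J_\gamma}\leq C\indic_{X\setminus D_b}.
\end{equation}

\subsection{An exact formula}

Fix $b\in\mathcal A$ and $t\in[-C_0h,C_0h]$. For each $\zeta\in D_b$ define a
function of $y\in\mathbb R$, vanishing outside $X\setminus D_b$, by
$$
f_\zeta(y)=h^{-1/2}\sum_{\gamma\in\Gamma_b}\indic_{J_\gamma}(y)\,
A_\gamma(\zeta,y)\,u(\gamma(\zeta)),\qquad
A_\gamma(\zeta,y)=\gamma'(\zeta)^s\big((\zeta-it-y)^2\big)^{i/h}.
$$
For $y\in J_\gamma$, the points $\Re\zeta$ and $y$ lie in different disks. Hence
$|\Re(\zeta-it-y)|\geq d$, and $A_\gamma$ is continuous on $D_b\times J_\gamma$ and
holomorphic in $\zeta$.

Let $x\in X\cap D_b$ and take $\zeta=x+it\in D_b$. Then
$A_\gamma(\zeta,y)=\gamma'(\zeta)^s|x-y|^{2i/h}$, and the last factor cancels the
kernel of $\mathcal B$. Since $J_\gamma$ has length $h$, the
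equation~\eqref{e:iterate} becomes
\begin{equation}
  \label{e:exact}
u(x+it)=\mathcal Bf_\zeta(x)\big|_{\zeta=x+it},\qquad x\in X\cap D_b .
\end{equation}

Away from the real axis, either factor of $A_\gamma$ can be exponentially large
in $1/h$. In the product these exponentials cancel, on the whole disk $D_b$. This
gives

\begin{lemm}
  \label{l:amplitude}
Uniformly in $b$ and $t$,
$$
\int_{D_b}\|f_\zeta\|_{L^2(\mathbb R)}^2\,d^2\zeta
\leq Ch^{2\sigma-2}\|u\|_{L^2(\Omega)}^2 .
$$
\end{lemm}

\begin{proof}
Let $\gamma\in\Gamma_b$, $\zeta\in D_b$, $y\in J_\gamma$. The points
$w_1=\zeta-y_\gamma$ and $w_2=\zeta-it-y$ satisfy $|w_1-w_2|\leq(C_0+1)h$, and they
lie in the same one of the two half-planes $\{\pm\Re w\geq d\}$. There the
gradient of $\arg(w^2)$ has length $2/|w|\leq2/d$. By~\eqref{e:mobius} we have
$\arg\gamma'(\zeta)=-\arg(w_1^2)$, and by Lemma~\ref{l:geometry}(a) we have
$|\gamma'(\zeta)|\asymp h$. As $\sigma$ is bounded,
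$$
|A_\gamma(\zeta,y)|=|\gamma'(\zeta)|^\sigma
\exp\Big(\frac{\arg(w_1^2)-\arg(w_2^2)}h\Big)\leq Ch^\sigma .
$$
The second bound in~\eqref{e:overlap} and the Cauchy--Schwarz inequality now give
$$
\|f_\zeta\|_{L^2(\mathbb R)}^2\leq
Ch^{2\sigma}\sum_{\gamma\in\Gamma_b}|u(\gamma(\zeta))|^2 .
$$
Integrate over $D_b$ and substitute $z=\gamma(\zeta)$ in each term. The Jacobian
is $|\gamma'(\zeta)|^2\asymp h^2$, so the first bound in~\eqref{e:overlap} yields
\[
\sum_{\gamma\in\Gamma_b}\int_{D_b}|u(\gamma(\zeta))|^2\,d^2\zeta
\leq Ch^{-2}\sum_{\gamma\in\Gamma_b}\int_{\gamma(D_b)}|u(z)|^2\,d^2z
\leq Ch^{-2}\|u\|_{L^2(\Omega)}^2 .\qedhere
\]
\end{proof}

\subsection{End of the proof}
  \label{s:end}

For fixed $x\in X\cap D_b$, the function $\zeta\mapsto\mathcal Bf_\zeta(x)$ is
holomorphic in $D_b$. The point $x+it\in\Omega$ is at distance at least $1/C$ from
$\partial D_b$. So~\eqref{e:exact} and the mean value inequality give
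$$
|u(x+it)|^2\leq C\int_{D_b}|\mathcal Bf_\zeta(x)|^2\,d^2\zeta .
$$
On the right, the function $f_\zeta$ no longer depends on $x$. We integrate in
$x$, apply Lemma~\ref{l:line} for each $\zeta$, and then use
Lemma~\ref{l:amplitude}:
$$
\int_{X\cap D_b}|u(x+it)|^2\,dx
\leq Ch^{2(\beta-\varepsilon)}\int_{D_b}\|f_\zeta\|_{L^2(\mathbb R)}^2\,d^2\zeta
\leq Ch^{2(\sigma+\beta-\varepsilon)-2}\|u\|_{L^2(\Omega)}^2 .
$$
Integrating over $|t|\leq C_0h$, summing over $b\in\mathcal A$, and using the
lower bound on $\sigma$ in~\eqref{e:setup}, we arrive at
$$
\|u\|_{L^2(\Omega)}^2\leq Ch^{2(\sigma+\beta-\varepsilon)-1}\|u\|_{L^2(\Omega)}^2
\leq Ch^{2\varepsilon}\|u\|_{L^2(\Omega)}^2 .
$$
Once $Ch^{2\varepsilon}<1$, it follows that $\|u\|_{L^2(\Omega)}=0$. The set
$\Omega$ has interior points in every disk $D_b$ and $u$ is holomorphic, so
$u\equiv0$. The theorem is proved.\qed

\end{document}
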